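\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newenvironment{clist}{\begin{enumerate}[\normalfont (i)]}{\end{enumerate}}

\begin{document}
\title[Two-complexes with abelian fundamental group]{Two-complexes with abelian fundamental group\\ and the D(2) problem}
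\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify finite $2$-complexes with infinite abelian fundamental group up to homotopy equivalence, and deduce that Wall's D(2) problem has a positive answer for every finitely generated abelian group. The classifying invariant is a determinant which compares two Fox matrices, and each of its values is realised by scaling one column of the standard matrix. Apart from one family of cases, the classification also holds up to simple homotopy equivalence. In dimension four, we use non-monomial units of $(\Z/4)[t,t^{-1}]$ to construct a finite complex with fundamental group $\Z$ which dominates infinitely many homotopy types. This answers a question of Ko{\l}odziejczyk.
\end{abstract}

\maketitle

\section{Introduction}

A finite complex $Y$ of dimension at most three is a \emph{D(2) complex} if
\[
 H_3(\wt Y;\Z)=0\quad\text{and}\quad H^3(Y;M)=0
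\]
for every $\Z[\pi_1(Y)]$-module $M$. Wall asked whether such a complex is always homotopy equivalent to a finite $2$-complex \cite{Wa65}. A group has the \emph{D(2) property} if the answer is yes for all complexes with that fundamental group. Counterexamples were found this year \cite{Ope26,BBMN26,Iv26}, so the problem is now to decide which groups have the property.

For finite abelian groups, the D(2) property and the homotopy classification of $2$-complexes follow from work of Metzler, Sieradski and Browning \cite{Me76,Si77,Bro79}; see \cite{La93,Jo03}. Latiolais treated simple homotopy types \cite{La86}. For infinite abelian groups, Dyer obtained partial classification results \cite{Dy76}, and Edwards established the D(2) property for $\Z/m\times\Z$ \cite{Ed06}. To our knowledge, both problems have remained open for general finitely generated abelian groups.

We settle both. Write an infinite finitely generated abelian group as
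\[
 G=\Z/m_1\times\cdots\times\Z/m_s\times\Z^r,\qquad r\ge1,\quad 1<m_1\mid\cdots\mid m_s,
\]
and let $g_1,\ldots,g_d$ be the corresponding generators, where $d=r+s$. Put $m_i=0$ for $i>s$, and $m=m_1$. For a positive integer $u$ coprime to $m$, let $X_u$ be the presentation complex of
\[
 \bigl\langle g_1,\ldots,g_d\ \big|\ g_i^{m_i}\ (i\le s),\ \ [g_1^u,g_2],\ \ [g_i,g_j]\ (i<j,\ (i,j)\ne(1,2))\bigr\rangle .
\]
This is a presentation of $G$. If $m=0$ then only $u=1$ occurs, and if $G=\Z$ then there are no relators.

\begin{thmx}\label{thm:main}
Let $Y$ be a finite $2$-complex, or more generally a D(2) complex, with fundamental group $G$. Then $k=\chi(Y)-\chi(X_1)$ is non-negative, and the following hold:
\begin{clist}
\item If $k\ge1$, then $Y\simeq X_1\vee kS^2$.
\item If $k=0$, then $Y\simeq X_u$ for some $u$. Moreover, $X_u\simeq X_v$ if and only if $v\equiv\pm w^{d-1}u\bmod m$ for some $w\in(\Z/m)^\times$.
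\end{clist}
Unless $(r,s,k)=(1,1,0)$, all these homotopy equivalences can be chosen to be simple.
\end{thmx}

In the excluded case there is a single homotopy type, and we do not determine the simple homotopy types. Together with the known finite case, Theorem~\ref{thm:main} gives the following.

\begin{corx}\label{cor:D2}
Every finitely generated abelian group has the D(2) property.
\end{corx}

Theorem~\ref{thm:main} contrasts with a recent construction of Hofmann--Nicholson \cite{HN26}. They found infinitely many presentations of $(\Z/4)^4*\Z$ whose doubles are stably diffeomorphic $4$-manifolds with distinct homotopy types. Over a Laurent polynomial ring, their Fox matrices differ by scaling one column by $2t^n-1$, and the examples are separated by the determinant of a comparison map modulo four. We prove that, for abelian groups, a similar comparison determinant is the only obstruction, and every algebraic $2$-complex arises from the standard one by scaling a column and stabilising. Since homotopy equivalent complexes have homotopy equivalent doubles \cite{KS84}, no infinite family of doubles as in \cite{HN26} has abelian fundamental group.

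\subsection{Homotopy domination}

A space $X$ \emph{dominates} $Y$ if there are maps $Y\to X\to Y$ whose composite is homotopic to the identity. Borsuk asked whether a finite polyhedron dominates only finitely many homotopy types. Ko{\l}odziejczyk showed that the answer is no in general \cite{Ko96}, but yes when the fundamental group is finite \cite{Ko03}. She asked whether it is also yes when the fundamental group is abelian; see \cite{Ko05}. In dimension two, Theorem~\ref{thm:main} gives a finiteness result.

\begin{corx}\label{cor:finite}
A finite $2$-complex with abelian fundamental group dominates only finitely many homotopy types of finite complexes.
\end{corx}

In dimension four, the units $2t^n-1$ of Hofmann--Nicholson can be used as attaching maps. This gives a negative answer to her question for every abelian group which her theorem does not cover.

\begin{thmx}\label{thm:dom}
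For every infinite finitely generated abelian group $G$, there is a finite complex with fundamental group $G$ which dominates infinitely many homotopy types of finite complexes. For $G=\Z$, it can be taken to be $4$-dimensional.
\end{thmx}

\subsection{Overview of the proof of Theorem \ref{thm:main}}

Let $\La=\Z G$, let $I$ be its augmentation ideal, and let $R$ be the relation module for $g_1,\ldots,g_d$. The argument is in four parts.
\begin{clist}
\item \emph{Reduce to generating tuples.} The chain complex of $Y$ is described by a surjection $\phi\colon\La^n\to R$.
\item \emph{Compare by a determinant.} Two surjections differ by a square matrix, whose determinant is well defined modulo a Fitting ideal $\ft$. In \cite{HN26}, the determinant lies in $(\Z/4)[t,t^{-1}]$, which has infinitely many units. Here the commutator relators force $I\subseteq\ft$. The determinant lies in $\Z/m$ when $n$ is minimal, and carries no information otherwise. It is then Metzler's bias invariant.
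\item \emph{Cancel.} Any two surjections become equivalent after adding zero columns, and we remove these one at a time. The difficulty is that $\ker\phi$ is not projective in general, and its rank may be smaller than the Krull dimension of $\La$. We first solve the problem modulo a high power of $I$, where the determinant is the only obstruction. We then remove the congruence conditions one generator at a time. Each step uses Suslin's theorem for a Laurent polynomial ring over a base of dimension at most two.
\item \emph{Realise the determinant.} Replacing $[g_1,g_2]$ by $[g_1^u,g_2]$ scales one column and has determinant $u$.
\end{clist}
The use of a free submodule and a doubled ring in (iii) is adapted from work on projective modules by Lindel \cite{Li95} and Dhorajia--Keshari \cite{DK12}.

Section~\ref{sec:det} sets up the determinant and Section~\ref{sec:um} contains the cancellation argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}, and the results on domination in Section~\ref{sec:dom}. All complexes are connected.

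\section{Relation modules and the comparison determinant}\label{sec:det}

For a commutative ring $B$, let $E_n(B)$ be the group generated by the elementary matrices $e_{ij}(b)$. For an ideal $\fa$, let $E_n(B,\fa)$ be the normal closure in $E_n(B)$ of the $e_{ij}(b)$ with $b\in\fa$. A vector is \emph{unimodular} if its coordinates generate the unit ideal. We use the following theorem of Suslin \cite[Theorem 7.2]{Su77}; see also \cite[Theorem 2.6]{Li95}.

\begin{thm}\label{thm:suslin}
Let $A$ be a commutative Noetherian ring and let $B=A[y_1^{\pm1},\ldots,y_l^{\pm1}]$, where $l\ge0$. If $n\ge\max(3,\dim A+2)$, then $E_n(B)$ acts transitively on the unimodular vectors in $B^n$.
\end{thm}

In particular, stably free $B$-modules of rank at least $\max(2,\dim A+1)$ are free. Let $T$ be the torsion subgroup of $G$. The ring $\La$ is a Laurent polynomial ring over $\Z T$, which has dimension one. Hence $\GL_2(\La)\to K_1(\La)$ is surjective, and every finitely generated stably free $\La$-module is free. The latter statement holds in ranks zero and one over any commutative ring.

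Let $\eps\colon\La\to\Z$ be the augmentation. Define $\partial\colon\La^d\to\La$ by $\partial(e_i)=g_i-1$, so that $R=\ker\partial$. A surjection $\phi\colon\La^n\to R$ gives a based chain complex
\[
 C(\phi)=\bigl(\La^n\xrightarrow{\ \phi\ }\La^d\xrightarrow{\ \partial\ }\La\bigr)
\]
with $H_0=\Z$, $H_1=0$ and Euler characteristic $n-d+1$. A \emph{marking} of a complex is an identification of its fundamental group with $G$. The next lemma is standard.

\begin{lemma}\label{lem:chain}
Let $Y$ be a marked D(2) complex. The following hold:
\begin{clist}
\item There is a surjection $\phi\colon\La^n\to R$ and a chain equivalence $C(\phi)\to C_*(\wt Y)$ which is the identity on $H_0$. If $n\ge2$, they can be chosen so that the equivalence has zero Whitehead torsion.
\item If $X$ is a marked finite $2$-complex, then every chain equivalence $h\colon C_*(\wt X)\to C_*(\wt Y)$ which is the identity on $H_0$ is induced, up to chain homotopy, by a homotopy equivalence.
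\end{clist}
\end{lemma}

\begin{proof}
(i) Since $H^3(Y;C_3(\wt Y))=0$, the third boundary map is split injective. Thus $C_*(\wt Y)$ is equivalent to a complex $C$ of finitely generated stably free modules in degrees at most two. Choose a chain map $h$ from $(\La^d\to\La)$ to $C$ which is the identity on $H_0$. Its mapping cone has homology only in the top degree, where it is
\[
 P=\{(c,v)\in C_2\oplus R:\partial c=h(v)\}.
\]
So $P$ is stably free, and hence free. The projection $\phi\colon P\to R$ is surjective because $H_1(C)=0$. The projection $P\to C_2$ extends $h$ to a map $C(\phi)\to C$ which is an isomorphism on homology. If $n\ge2$, then $\GL_n(\La)\to K_1(\La)$ is surjective, so a change of basis of $P$ removes the torsion.

(ii) Choose a cellular map $f\colon X\to Y$ which preserves the markings. As $H_1(\wt Y)=0$, the map $h-f_*$ is chain homotopic to one concentrated in degree two, with values in the cycles. Change $f$ on each $2$-cell by the corresponding element of $H_2(\wt Y)=\pi_2(Y)$. Then $f_*$ is chain homotopic to $h$, and Whitehead's theorem applies.
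\end{proof}

The complex $X_u$ has $n_0=\binom d2+s$ cells of dimension two, so $\chi(X_u)=\binom{d-1}2+s$. Denote these cells by $c_i$ for $i\le s$ and $c_{ij}$ for $i<j$. Write $C_*(\wt X_u)=C(\phi_u)$ and $N_i=1+g_i+\cdots+g_i^{m_i-1}$. Fox calculus gives
\begin{equation}\label{eq:fox}
 \phi_1(c_i)=N_ie_i,\qquad \phi_1(c_{ij})=(1-g_j)e_i+(g_i-1)e_j,\qquad \phi_u=\phi_1D_u,
\end{equation}
where $D_u$ multiplies $c_{12}$ by $1+g_1+\cdots+g_1^{u-1}$ and fixes the other basis vectors.

\begin{lemma}\label{lem:fitting}
Suppose that $G\ne\Z,\Z^2$, and let $\phi\colon\La^n\to R$ be a surjection with kernel $L$. Let $\ft$ be the ideal generated by the coordinates of the elements of $L$, and let $\Sigma=\eps(L)\subseteq\Z^n$. Then $n\ge n_0$, and the following hold:
\begin{clist}
\item If $n>n_0$, then $\ft=\La$.
\item If $n=n_0$, then $\ft=I+m\La$ and $\Sigma$ has rank $rs+\binom s2$.
\end{clist}
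\end{lemma}

\begin{proof}
By right exactness, $\Z^n/\Sigma$ is the group of coinvariants $R_G$. The exact sequence $0\to H_2(G)\to R_G\to\Z^d\to G\to0$ gives
\[
 R_G\cong\Z^s\oplus\textstyle\bigwedge^2G\cong\Z^s\oplus\bigoplus_{i<j}\Z/m_i.
\]
There are $n_0$ cyclic summands. Each surjects onto $\Z/m$, one of them is $\Z/m$, and $rs+\binom s2$ of them are finite. It follows that $n\ge n_0$. It also follows that, when $n=n_0$, we have $\eps(\ft)=m\Z$ and $\Sigma$ has the stated rank.

The ideal $\ft$ is the $(n-1)$st Fitting ideal of $R$, so it depends only on $n$. We may therefore compute it from $\phi_1$ with $n-n_0$ zero columns added. This proves (i). For (ii), it remains to show that $I\subseteq\ft$. If $s\ge1$, then $\ker\phi_1$ contains $(g_1-1)c_1$ and $(g_j-1)c_1+N_1c_{1j}$ for all $j>1$. If $s=0$, then $d\ge3$ and $\ker\phi_1$ contains
\[
 (g_i-1)c_{jl}-(g_j-1)c_{il}+(g_l-1)c_{ij}\qquad\text{for $i<j<l$.}
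\]
In both cases, every $g_j-1$ lies in $\ft$.
\end{proof}

Suppose that $G\neq\Z,\Z^2$ and $n=n_0$. Choose a matrix $E$ with $\phi=\phi_1E$, and put
\[
 \beta(\phi)=\det E\in\La/\ft=\Z/m.
\]
Two choices of $E$ differ by a matrix with columns in $\ker\phi_1$, so $\beta(\phi)$ is well defined. If $\phi'=\phi E'$ is another surjection, then $\beta(\phi')=\beta(\phi)\det E'$ in $\Z/m$. Taking $\phi'=\phi_1$ shows that $\beta(\phi)$ is a unit. By \eqref{eq:fox}, we have $\beta(\phi_u)=u$.

\section{Unimodular pairs}\label{sec:um}

In this section, we assume that $G\ne\Z,\Z^2,\Z^3$. We fix a surjection $\phi\colon\La^n\to R$ with $\chi=n-d+1\ge2$, and keep the notation $L,\ft,\Sigma$ of Lemma~\ref{lem:fitting}. Since $\chi\ge\binom{d-1}2+s$, one of the following holds:
\begin{equation}\label{eq:cases}
 \chi\ge3,\qquad\text{or}\qquad\chi=2,\quad s\ge1,\quad r\le2.
\end{equation}

A \emph{pair} is an element $(\ell,a)\in L\oplus\La$ which is unimodular in $\La^{n+1}$. Two pairs are \emph{equivalent} if they are related by a sequence of the moves
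\begin{equation}\label{eq:moves}
 (\ell,a)\longmapsto(\ell+ak,a),\qquad(\ell,a)\longmapsto(\ell,a+\lambda(\ell)),
\end{equation}
where $k\in L$ and $\lambda\in\Hom_\La(\La^n,\La)$. The moves preserve the class of $a$ modulo $\ft$. We will prove the following converse.

\begin{prop}\label{prop:transitive}
Every pair $(\ell,a)$ with $a\equiv1\bmod\ft$ is equivalent to $(0,1)$.
\end{prop}

We say that a pair is \emph{standard modulo} an ideal $\fj$ if $\ell\in\fj L$ and $a-1\in\fj$.

\subsection{Powers of the augmentation ideal}

\begin{lemma}\label{lem:aug}
Let $M\ge1$. Every pair $(\ell,a)$ with $a\equiv1\bmod\ft$ is equivalent to one which is standard modulo $I^M$.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\ldots,v_n$ of $\Z^n$ such that $\Sigma=\bigoplus_{i\le p}q_i\Z v_i$, where $0<q_1\mid\cdots\mid q_p$. Then $\eps(\ft)=q\Z$, where $q=q_1$ if $p\ge1$ and $q=0$ otherwise. If $p=1$, then $q=1$. Otherwise Lemma~\ref{lem:fitting} would give $n=n_0$ and $r=s=1$, so that $\chi=1$.

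\emph{Arranging that $\eps(a)=1$.}
Write $\bar a=\eps(a)$ and $\bar\ell=\eps(\ell)=\sum b_iq_iv_i$. Then $(\bar\ell,\bar a)$ is unimodular and $\bar a\equiv1\bmod q$. We may add any element of $\bar a\Sigma$ to $\bar\ell$, and any multiple of a coordinate of $\bar\ell$ to $\bar a$, since these operations lift to the moves \eqref{eq:moves}.

If $p=0$, then $\bar a=1$ already. If $p=1$, then $q=1$ and we use the Euclidean algorithm. If $\bar a=0$, then $\bar\ell$ is primitive and one move suffices. Suppose that $p\ge2$ and $\bar a\ne0$. We first arrange that $b_2\ne0$, so that
\[
 c=\gcd(b_2q_2/q,\ldots,b_pq_p/q)\ne0.
\]
As $\gcd(\bar a,b_1,c)=1$, we can add a multiple of $\bar a$ to $b_1$ to make it coprime to $c$. The coordinates of $\bar\ell$ then generate $q\Z$, and one more move gives $\bar a=1$.

\emph{Decomposing $1-a$.}
Regard each $\lambda\in\Hom(\Z^n,\Z)$ as a functional on $\La^n$. Call $k\otimes\lambda\in L\otimes_\Z\Hom(\Z^n,\Z)$ \emph{small} if $\lambda(k)\in I$. Since $1-a\in I\subseteq\ft$, there is an element $\xi$ of this tensor product which evaluates to $1-a$. We claim that $\xi$ is a sum of small tensors.

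Choose $k_i\in L$ with $\eps(k_i)=q_iv_i$. As an abelian group, $L$ is generated by the $k_i$ and by the elements $k$ with $\eps(k)=0$. For the latter, all tensors $k\otimes\lambda$ are small. So are the tensors
\[
 k_i\otimes v_j^*\quad(i\ne j),\qquad (k_i+k_1)\otimes\bigl(v_i^*-(q_i/q_1)v_1^*\bigr)\quad(2\le i\le p).
\]
Thus, modulo sums of small tensors, $\xi$ is zero if $p=0$ and is an integer multiple of $k_1\otimes v_1^*$ otherwise. This multiple is zero, because $\xi$ evaluates into $I$ and $\eps(v_1^*(k_1))=q_1\ne0$.

\emph{Passing to $I^M$.}
Suppose that $\eps(a)=1$ and that $k\otimes\lambda$ is small. Since $a$ is invertible modulo $I^M$, a move of the first kind makes $\ell\equiv k\bmod I^ML$. A move of the second kind then adds $\lambda(k)$ to $a$ modulo $I^M$, and preserves the condition $\eps(a)=1$. Applying this to each small tensor in $\xi$, we reach $a\equiv1\bmod I^M$. Finally, we replace $\ell$ by $\ell-a\ell\in I^ML$.
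\end{proof}

\subsection{Removing a congruence condition}

We need a relative form of Theorem~\ref{thm:suslin}. Recall that, for $n\ge3$ and an ideal $\fa$ of a commutative ring $B$, the group $E_n(B,\fa^2)$ is contained in the subgroup generated by the $e_{ij}(b)$ with $b\in\fa$ \cite{Va86}.

\begin{lemma}\label{lem:relative}
Let $A$, $B$ and $n$ be as in Theorem~\ref{thm:suslin}, and let $z\in A$. Every unimodular vector $v\in B^n$ with $v\equiv e_1\bmod z^2$ can be carried to $e_1$ by a product of matrices $e_{ij}(b)$ with $b\in zB$.
\end{lemma}

\begin{proof}
Let $A'=\{(x,x')\in A\times A:x\equiv x'\bmod z^2\}$. This ring is finite over the diagonal copy of $A$, so it is Noetherian of the same dimension. The Laurent polynomial ring $B'$ over $A'$ consists of the elements $(b,b')\in B\times B$ with $b\equiv b'\bmod z^2$. The vector $(v,e_1)$ is unimodular over $B\times B$. As $B\times B$ is integral over $B'$, it is also unimodular over $B'$.

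By Theorem~\ref{thm:suslin}, there is $(\sigma,\sigma')\in E_n(B')$ with $\sigma v=e_1$ and $\sigma'e_1=e_1$. The matrices $\sigma$ and $\sigma'$ are products of elementary matrices which are termwise congruent modulo $z^2$. Hence $(\sigma')^{-1}\sigma$ lies in $E_n(B,z^2B)$, and it carries $v$ to $e_1$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\fj$ be an ideal of $\La$ and let $f\in\La$. Assume the following:
\begin{clist}
\item $R[1/f]$ is projective and $L[1/f]$ is stably free of rank $\chi$ over $\La[1/f]$.
\item $B=\La/\fj$ is a Laurent polynomial ring over a Noetherian subring $A$ which contains the image of $f$, and $\dim A\le\chi-1$.
\end{clist}
Then there is $N\ge1$ such that every pair which is standard modulo $\fj+f^N\La$ is equivalent to one which is standard modulo $\fj$.
\end{lemma}

\begin{proof}
Let $L_B=L/\fj L$, with its natural map to $B^n$. The moves \eqref{eq:moves} make sense over $B$, and each of them lifts to $\La$. We may therefore work over $B$. If $f$ is nilpotent in $B$ there is nothing to prove, so assume that it is not.

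By (i), the module $L_B[1/f]$ is stably free of rank $\chi$, and its map to $B[1/f]^n$ is split injective. By (ii) and Theorem~\ref{thm:suslin}, it is free. Choose a basis $k_1,\ldots,k_\chi$ in the image of $L_B$, and extend the dual basis to functionals on $B[1/f]^n$. Multiplying these by a large power $z=f^e$, we obtain $\lambda_1,\ldots,\lambda_\chi\in\Hom_B(B^n,B)$ such that
\[
 \lambda_i(k_j)=z\delta_{ij},\qquad z\ell=\sum_i\lambda_i(\ell)k_i\quad\text{for all $\ell\in L_B$.}
\]
Here finite generation of $L_B$ ensures that the identities hold before inverting $f$.

Take $N=3e$, and suppose that $\ell=z^3\ell'$ and $a\equiv1\bmod z^3$. Then $\ell=\sum x_ik_i$, where $x_i=z^2\lambda_i(\ell')$. The coordinates of the image of $\ell$ in $B^n$ lie in the ideal generated by the $x_i$. So the vector $(a,x_1,\ldots,x_\chi)$ is unimodular, and it is congruent to $(1,0,\ldots,0)$ modulo $z^2$.

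Number the entries of this vector from $0$ to $\chi$. For $b\in B$, the move given by $bk_i$ acts on it as $e_{i0}(b)$, and the move given by $b\lambda_i$ acts as $e_{0i}(bz)$. Their commutators give $e_{ij}(bz)$ for distinct $i,j\ge1$. Since $\chi+1\ge\max(3,\dim A+2)$, Lemma~\ref{lem:relative} shows that these moves carry the vector to $(1,0,\ldots,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transitive}]
Let $f_i=g_i-1$ for $1\le i\le d$. Inverting $f_i$ makes $\partial$ surjective. Hence $R[1/f_i]$ is stably free of rank $d-1$, and $f_i$ satisfies Lemma~\ref{lem:step}(i).

We define ideals $\fj_0\subseteq\cdots\subseteq\fj_d$. If $\chi\ge3$, take $\fj_0=0$. If $\chi=2$, let $f_0=|T|$. By \eqref{eq:cases}, the trivial module $\Z[1/f_0]$ has projective dimension $r\le2$ over $\La[1/f_0]$, so $R[1/f_0]$ is projective. The trivial module is resolved by the Koszul complex over the direct factor $\Z[1/f_0][G/T]$ of $\La[1/f_0]$. Since $r\ge1$, its class in $K_0(\La[1/f_0])$ is zero, and so $L[1/f_0]$ is stably free of rank $\chi$. Thus Lemma~\ref{lem:step} applies to the zero ideal and $f_0$, with $A=\Z T$. Let $\fj_0=f_0^{N}\La$ for the resulting exponent $N$.

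Suppose that $\fj_{i-1}$ has been defined and is generated by $\fj_0$ and powers of $f_1,\ldots,f_{i-1}$. Let $A$ be the image in $\La/\fj_{i-1}$ of the group ring of $\langle T,g_1,\ldots,g_i\rangle$. Then $\La/\fj_{i-1}$ is a Laurent polynomial ring over $A$ in the remaining generators. Modulo nilpotents, $A$ is a quotient of $\Z T[y^{\pm1}]$, with $y$ mapping to $g_i$. Hence $\dim A\le2$. If $\chi=2$, then $f_0$ is also nilpotent in $A$, so $\dim A\le1$. In both cases Lemma~\ref{lem:step} applies to $\fj_{i-1}$ and $f_i$. Let $\fj_i=\fj_{i-1}+f_i^N\La$ for the resulting exponent $N$.

The ideal $\fj_d$ contains a power of $I$. By Lemma~\ref{lem:aug}, the given pair is equivalent to one which is standard modulo $\fj_d$. Lemma~\ref{lem:step} then makes it standard modulo $\fj_{d-1},\ldots,\fj_0$ in turn, and finally modulo zero.
\end{proof}

\section{Homotopy classification}\label{sec:class}

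\subsection{Classification of surjections}

We first deal with the three groups excluded in Section~\ref{sec:um}.

\begin{lemma}\label{lem:small}
Let $G=\Z^d$ with $d\le3$, and let $\phi,\phi'\colon\La^n\to R$ be surjections. Then $n\ge n_0$, and $\phi'=\phi\sigma$ for some $\sigma\in\GL_n(\La)$.
\end{lemma}

\begin{proof}
If $d\le2$, then $R$ is free of rank $n_0$. Both maps split, and their kernels are stably free and hence free. This proves the result in these cases.

If $d=3$, then $n\ge n_0$ by Lemma~\ref{lem:fitting}. The module $R$ has a free resolution of length one, so $\ker\phi$ is stably free, and hence free of rank $\chi=n-2$. The extension $0\to\La^\chi\to\La^n\to R\to0$ has a class in
\[
 \Ext^1_\La(R,\La^\chi)\cong H^3(G;\La)^\chi\cong\Z^\chi.
\]
The connecting map $\Hom_\La(\La^\chi,\La)\to\Ext^1_\La(R,\La)$ is surjective, so this class is primitive. The same holds for $\phi'$. Since $\GL_\chi(\Z)$ acts transitively on primitive vectors, the two extensions are isomorphic over $R$.
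\end{proof}

\begin{prop}\label{prop:class}
Suppose that $G\ne\Z,\Z^2,\Z^3$, and let $\phi,\phi'\colon\La^n\to R$ be surjections. If $n=n_0$, assume that $\beta(\phi)=\beta(\phi')$. Then $\phi'=\phi\sigma$ for some $\sigma\in\GL_n(\La)$. If $\chi=n-d+1\ge2$, then $\sigma$ can be chosen to be trivial in $K_1(\La)$.
\end{prop}

\begin{proof}
\emph{The case $\chi\ge2$.}
Write $(\phi,0^j)$ for $\phi$ with $j$ zero columns added. Elementary column operations give
\[
 (\phi,0^n)\sim(\phi,\phi')\sim(0^n,\phi')\sim(\phi',\phi')\sim(\phi',0^n).
\]
Let $j\ge0$ be minimal such that $(\phi',0^j)=(\phi,0^j)\sigma$ for some $\sigma\in\GL_{n+j}(\La)$ which is trivial in $K_1(\La)$. Suppose that $j\ge1$, and put $\psi=(\phi,0^{j-1})$. The last column $(\ell,a)$ of $\sigma$ is a pair for $\psi$, in the sense of Section~\ref{sec:um}.

We claim that $a\equiv1$ modulo the ideal $\ft$ of $\psi$. By Lemma~\ref{lem:fitting}, this is automatic unless $j=1$ and $n=n_0$. In that case, the upper left $n\times n$ block $E$ of $\sigma$ satisfies $\phi'=\phi E$, so $\det E\equiv1\bmod\ft$ by hypothesis. The coordinates of $\ell$ lie in $\ft$, and therefore
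\[
 1=\det\sigma\equiv a\det E\equiv a\bmod\ft.
\]

Each move \eqref{eq:moves} is given by a block elementary matrix $\tau$ with $(\psi,0)\tau=(\psi,0)$. By Proposition~\ref{prop:transitive}, we may therefore assume that the last column of $\sigma$ is $(0,1)$. The upper left block $\sigma'$ is then invertible and trivial in $K_1(\La)$, and $(\phi',0^{j-1})=\psi\sigma'$. This contradicts minimality, so $j=0$.

\emph{The case $\chi\le1$.}
Since $\chi\ge\binom{d-1}2+s$, we have $G=\Z/m\times\Z$ and $n=n_0=2$. Write $\phi'=\phi E$, so that $\det E\equiv1\bmod\ft$, and let $L=\ker\phi$. It suffices to find a matrix $F$ with columns in $L$ such that $\det(E+F)=1$.

The element $g_2-1$ is not a zero divisor, and $L$ becomes projective of rank one after inverting it. So every such $F$ has $\det F=0$, and
\[
 \det(E+F)=\det E+\tr(\adj(E)F).
\]
As $F$ varies, the last term ranges over the ideal $\fa\subseteq\ft$ generated by the coordinates of the vectors $\adj(E)k$ with $k\in L$. We show that $\fa=\ft$ by localising at each maximal ideal $\fm$.

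If $\ft\subseteq\fm$, then $\adj(E)$ is invertible at $\fm$, and equality follows. Otherwise, some $k\in L$ is non-zero modulo $\fm$. The module $R$ is faithful, as it contains $(1-g_2)e_1+(g_1-1)e_2$, so $R/\fm R\ne0$. Since $\phi E$ is surjective and $\phi(k)=0$, some column of $E$ is independent of $k$ modulo $\fm$. By Cramer's rule, $\adj(E)k$ is non-zero modulo $\fm$, so $\fa$ and $\ft$ both localise to the unit ideal. Thus $1-\det E\in\fa$, and $F$ exists.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:D2}}

Choose a marking of $Y$, and let $\phi\colon\La^n\to R$ be given by Lemma~\ref{lem:chain}(i). Then $k=n-n_0$, which is non-negative by Lemmas~\ref{lem:fitting} and~\ref{lem:small}.

If $G=\Z^d$ with $d\le3$, then Lemma~\ref{lem:small} identifies $C(\phi)$ with $C(\phi_1,0^k)$, the chain complex of $X_1\vee kS^2$. Lemma~\ref{lem:chain}(ii) gives a homotopy equivalence, and it is simple because the Whitehead group of $\Z^d$ vanishes \cite{BHS64}.

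For the other groups we have $n\ge2$, so we may assume that $C(\phi)\to C_*(\wt Y)$ has zero torsion. If $k\ge1$, apply Proposition~\ref{prop:class} to $\phi$ and $(\phi_1,0^k)$. Together with Lemma~\ref{lem:chain}(ii), this gives a simple homotopy equivalence $X_1\vee kS^2\to Y$, and proves (i).

Suppose that $k=0$. Negating a basis vector of $\La^n$ changes the sign of $\beta(\phi)$ and does not affect the Whitehead torsion. Hence the same argument gives a homotopy equivalence
\begin{equation}\label{eq:marked}
 X_v\longrightarrow Y\qquad\text{whenever $v\equiv\pm\beta(\phi)\bmod m$.}
\end{equation}
It preserves the markings, and it is simple unless $r=s=1$. At least one such $v$ exists.

It remains to compare the $X_u$, and we may assume that $m>1$. When $k=0$, the group $H_2(Y;\Z)$ is free of rank $\chi(Y)-1+r=\binom d2$. The surjection $H_2(Y;\Z)\to H_2(G)=\bigwedge^2G$ therefore induces an isomorphism
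\[
 H_2(Y;\Z)\otimes\Z/m\longrightarrow\textstyle\bigwedge^2(G\otimes\Z/m).
\]
Its determinant, with respect to an integral basis and the basis $g_i\wedge g_j$, is a class $b(Y)\in(\Z/m)^\times/\{\pm1\}$. This is an invariant of the marked homotopy type. The cells $c_{ij}$ form a basis of $H_2(X_u;\Z)$. They map to $u\,g_1\wedge g_2$ and the remaining $g_i\wedge g_j$, so $b(X_u)=\pm u$. By \eqref{eq:marked}, we have $b(Y)=\pm\beta(\phi)$ in general.

Change the marking by an automorphism of $G$ which has determinant $w$ on $G\otimes\Z/m$. This multiplies $b(Y)$ by the determinant of the exterior square, which is $w^{d-1}$. Every $w\in(\Z/m)^\times$ occurs, by taking $g_1\mapsto g_1^w$ and fixing the other generators. So $X_u\simeq X_v$ implies that $v\equiv\pm w^{d-1}u$ for some $w$. The converse follows by applying \eqref{eq:marked} to $Y=X_u$ with the changed marking. This proves Theorem~\ref{thm:main}.

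Corollary~\ref{cor:D2} follows from Theorem~\ref{thm:main} for infinite groups, and is known for finite abelian groups \cite{Bro79,La93,Jo03}. \qed

\section{Homotopy domination}\label{sec:dom}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Suppose that a finite $2$-complex $X$ with abelian fundamental group dominates a finite complex $Y$. Then $Y$ has no homology or cohomology above degree two, with any local coefficients. By Wall's theorem \cite[Theorem F]{Wa65}, it is homotopy equivalent to a D(2) complex.

The group $\pi_1(Y)$ is a direct summand of $\pi_1(X)$, so it has one of finitely many isomorphism types. Also, $\chi(Y)$ lies between $1-b_1(X)$ and $1+b_2(X)$. For each group and Euler characteristic there are finitely many homotopy types, by Theorem~\ref{thm:main} in the infinite case, and by Corollary~\ref{cor:D2} and \cite{Bro79} in the finite case.
\end{proof}

The examples for Theorem~\ref{thm:dom} follow the pattern of Hilton's examples of non-cancellation for wedge sums \cite{Hi67}, with units of a finite ring replaced by the units used in \cite{HN26}.

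Let $S=\Z[t,t^{-1}]$ and $W=S^1\vee(S^2\cup_2e^3)$. Then $\pi_2(W)=\F_2[t,t^{-1}]\,\iota$, where $\iota$ is the class of $S^2$. Since $H_3(\wt W)=H_4(\wt W)=0$, Whitehead's exact sequence \cite{Wh50} identifies $\pi_3(W)$ with $\Gamma(\pi_2(W))$. Here $\Gamma$ is the universal quadratic functor, with universal map $\gamma$. The formulae $\Gamma(\Z/2)=\Z/4$ and $\Gamma(P\oplus Q)=\Gamma(P)\oplus\Gamma(Q)\oplus(P\otimes Q)$ show that $\eta=\gamma(\iota)$ generates a submodule isomorphic to $S/4S$. For $j\ge0$, define
\[
 u_j=2t^j-1,\qquad Z_j=W\cup_{u_j\eta}e^4.
\]

\begin{lemma}\label{lem:Z}
The following hold:
\begin{clist}
\item $Z_j\vee S^4\simeq Z_0\vee S^4$ for all $j\ge0$.
\item The complexes $Z_j$ are pairwise not homotopy equivalent.
\end{clist}
\end{lemma}

\begin{proof}
(i) The complex $Z_j\vee S^4$ is obtained by attaching two $4$-cells to $W$ along $(u_j\eta,0)$. As $4\eta=0$, we have
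\[
 (\eta,0)\begin{pmatrix}2t^j-1&4\\ t^{2j}&2t^j+1\end{pmatrix}=(u_j\eta,0).
\]
The matrix has determinant $-1$. It therefore defines a homotopy equivalence which is the identity on $W$.

(ii) We have $H_4(\wt Z_j)=S$, and the natural map $H_4(\wt Z_j)\to\Gamma(\pi_2(Z_j))$ in Whitehead's sequence sends $1$ to $u_j\eta$. A homotopy equivalence $Z_j\to Z_l$ acts on $\pi_1$ by $t\mapsto t^\delta$, where $\delta=\pm1$. The units of $\F_2[t,t^{-1}]$ and of $S$ are monomials up to sign. So the equivalence sends $\iota$ to $t^a\iota$, and sends the generator of $H_4$ to $\pm t^b$, for some $a,b\in\Z$. Naturality gives
\[
 t^a(2t^{\delta j}-1)\equiv\pm t^b(2t^l-1)\bmod4.
\]
Reducing modulo two gives $a=b$. It follows that, modulo two, $t^{\delta j}$ is equal to $t^l$ or to $t^l+1$, according to the sign. The second is not a monomial, so $j=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
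By Lemma~\ref{lem:Z}, the $4$-complex $Z_0\vee S^4$ dominates the pairwise distinct complexes $Z_j$. This proves the theorem for $G=\Z$.

In general, write $G=\Z\times G'$. Let $K$ be the $5$-skeleton of a $K(G',1)$ with finitely many cells in each dimension. Then $(Z_0\vee S^4)\times K$ dominates every $Z_j\times K$. Since $\wt K$ is $4$-connected, taking the product with $K$ does not change $\pi_2$, the fourth homology of the universal cover, or the map from the latter to $\Gamma(\pi_2)$. The subgroup $G'$ acts trivially on these modules, and it is the kernel of the action on $\pi_2$. Any homotopy equivalence $Z_j\times K\to Z_l\times K$ therefore preserves $G'$ and induces $t\mapsto t^{\pm1}$ on the quotient. The proof of Lemma~\ref{lem:Z}(ii) now gives $j=l$.
\end{proof}

\end{document}
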